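\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=black,linkcolor=black}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\si}{\sigma}
\newcommand{\sit}{\widetilde{\sigma}}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\dX}{\delta_X}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\IH}{{\rm IH}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\newtheorem{iprop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[$L$-classes and linear sections]{$L$-classes of projective varieties and signatures of linear sections}
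\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective variety $X$ carries an intersection complex $L$-class and a constant coefficient $L$-class. Fern\'andez de Bobadilla, Pallar\'es and Saito showed that the leading term of their difference in the homology of the ambient projective space is a sum of local Hodge signatures on a general linear section of $X$. We give a short proof of this theorem. Since linear subspaces generate the oriented bordism of projective space, both classes are computed by one triangular formula from signatures of linear sections. The theorem then follows from the Hodge index theorem for intersection cohomology. Neither characteristic classes of Hodge modules nor cobordism classes of self-dual complexes are used.
\end{abstract}
\maketitle

\section*{Introduction}
The Hirzebruch $L$-class \cite{Hi} extends in two ways to a reduced complex projective variety $X\subset\PP^n$, which may be disconnected and may have components of different dimensions. The {\it intersection complex $L$-class} $L_*(X)$ is the sum of the Goresky--MacPherson classes \cite{GM1} of the irreducible components $X_i$ of $X$. For the other extension, use resolution of singularities (for instance a cubic hyperresolution) to write
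\begin{equation}\label{1}
[X]=\textstyle\sum_a m_a\,[g_a:Y_a\to X]\quad\hbox{in}\ \ K_0({\rm Var}/X),
\end{equation}
with $m_a\in\Z$ and $Y_a$ smooth, projective and connected. The {\it constant coefficient $L$-class} $L^c_*(X)$ is the corresponding combination of the $L$-classes of the $Y_a$. By \cite{BSY} it is independent of \eqref{1} and equals the Hirzebruch class $T_{1*}(X)$. The components of the two classes in $H_{2e}(X,\Q)$ are thus
\begin{equation}\label{2}
L_e(X)=\textstyle\sum_iL_e(X_i),\qquad L^c_e(X)=\sum_am_a\,g_{a*}L_e(Y_a).
\end{equation}

The two classes agree on $\Q$-homology manifolds, as conjectured in \cite{BSY} and proved in \cite{FP}, \cite{FPS1}. In general, let $\Si_X$ be the closed subvariety of points near which $X$ is not a $\Q$-homology manifold, and put $\dX:=\dim\Si_X$. For a bounded complex $K$ of mixed Hodge structures, set
\begin{equation*}
\chi_1(K):=\textstyle\sum_{j,p}(-1)^{j+p}\dim\Gr_F^pH^j(K)_{\C}.
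\end{equation*}
For a variety $Z$ with irreducible components $Z_i$, the {\it reduced modified Hodge signature} at $x\in Z$ is defined by
\begin{equation}\label{3}
\sit_x(Z):=\chi_1(I_{Z,x})-1\quad\hbox{with}\quad I_Z:=\textstyle\bigoplus_i\IC_{Z_i}\Q[-\dim Z_i],
\end{equation}
where $I_Z$ is regarded as a complex of mixed Hodge modules \cite{Sa2}. (Only even weights are counted in the definition in \cite{FPS2}. This gives the same number, by Hodge symmetry.)

Let $h\in H^2(\PP^n,\Q)$ be the hyperplane class. Given a morphism $g:V\to\PP^n$ and $\xi\in H_{2e}(V,\Q)$, put $\deg\xi:=\langle g^*h^e,\xi\rangle$, so that $g_*\xi=(\deg\xi)[\PP^e]$. Our purpose is to give a short proof of the following theorem of Fern\'andez de Bobadilla, Pallar\'es and Saito.

\begin{ithm}[{\cite[Theorem 1]{FPS2}}]\label{T1}
Let $X\subset\PP^n$ be a projective variety with $\Si_X\ne\emptyset$, and let $X'$ be its intersection with $\dX$ general hyperplanes. Then $\Si_{X'}$ is finite, and
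\begin{equation}\label{4}
\deg L_{\dX}(X)-\deg L^c_{\dX}(X)=\textstyle\sum_{x\in\Si_{X'}}\sit_x(X').
\end{equation}
\end{ithm}

The sum runs over the points in all connected components of $X'$. The two reductions to linear sections below are also due to \cite{FPS2}, and we deduce them from Theorem~\ref{T1}.

\begin{icor}\label{C1}
If $\dX\ges1$, the left-hand side of \eqref{4} takes the same value for $X$ and for a general hyperplane section of $X$.
\end{icor}

\begin{icor}\label{C2}
If the sum of the $\sit_x(X')$ over some connected component of $X'$ is non-zero, then $L_{\dX}(X)\ne L^c_{\dX}(X)$ in $H_{2\dX}(X,\Q)$.
\end{icor}

Take general hyperplanes $H_1,\dots,H_n\subset\PP^n$. Put $\La_k:=H_1\cap\dots\cap H_k$, with $\La_0=\PP^n$, and write $V^{(k)}:=g^{-1}(\La_k)$ for a morphism $g:V\to\PP^n$. Our proof rests on the following topological statement, in which $\si$ denotes the signature of intersection homology.

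\begin{iprop}\label{P1}
Fix an integer $e\in[0,n]$ and finitely many irreducible projective varieties $V$, each with a morphism to $\PP^n$. There are rational numbers $b_{e+1},\dots,b_n$, the same for all these $V$, such that
\begin{equation}\label{5}
\deg L_e(V)=\si(V^{(e)})+\textstyle\sum_{k>e}b_k\,\si(V^{(k)}).
\end{equation}
\end{iprop}

We apply this with $e=\dX$ to the $X_i$ and the $Y_a$ at once, and subtract. The terms with $k>\dX$ cancel by the Hodge index theorem, because $X^{(k)}$ is then a $\Q$-homology manifold. The remaining term is the right-hand side of \eqref{4}.

The proof in \cite{FPS2} has two stages. The first identifies $L_{\dX}(X)$ with a Hirzebruch class of $I_X$ (see also \cite{AMS}). It needs the transformation of \cite{FPS1} from Hodge modules to cobordism classes of self-dual complexes, and an $L$-class transformation on the latter with suitable signs. The second computes this Hirzebruch class by means of the Todd class transformation, the topological filtration on the Grothendieck group of coherent sheaves, and non-characteristic restrictions of filtered $\mathcal D$-modules. A recent preprint of Tan \cite{Ta} makes the identification of the first stage in all degrees, by a much longer argument. Our proof has neither stage. From Hodge theory it takes only the formal properties of mixed Hodge modules, which already enter the definition \eqref{3}, and the numerical Hodge index theorem. On the other hand, it sees only the images of the $L$-classes in $\PP^n$, and we do not treat the results of \cite{FPS2} on non-projective varieties or on vanishing cycles.

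The earlier work closest to our method is that of Banagl, Sch\"urmann and Wrazidlo. Proposition~\ref{P1} is not new as a statement: it goes back to Hirzebruch's virtual index \cite[\S9]{Hi} for smooth $V$, and in general it follows from Banagl's Gysin formula \cite{Ba2}, which is proved through Ranicki's $\mathbb L$-homology. In \cite{BW}, \cite{BSW} such Gysin formulas reduce ambient classes to genera of transversal sections. This identifies the ambient topological and Hodge-theoretic $L$-classes of irreducible Cohen--Macaulay subvarieties of Grassmannians. See \cite{Al} for the analogous relation between Chern classes and linear sections. We use none of these results, and derive \eqref{5} directly from the definition of $L_e(V)$. The idea of viewing signatures of transversal inverse images as a function on bordism is due to Thom \cite{Th} and Sullivan \cite{Su}, and to Siegel \cite{Si} for singular spaces. The mapping cone in Lemma~\ref{L3.2} is the one considered in \cite{FPS1}.

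\tableofcontents
\numberwithin{equation}{section}

\section{Signatures and L-classes}\label{S1}
We recall the definition of the Goresky--MacPherson $L$-class. In this paper a {\it pseudomanifold} is compact, oriented and piecewise linear, and all its strata have even codimension. Its signature $\si$ is that of the intersection form on the middle intersection homology, and is $0$ if the dimension is not divisible by $4$. It is additive for disjoint unions, changes sign with the orientation, and counts points with signs in dimension $0$. If $W$ is a pseudomanifold with collared boundary, $Z$ is one without boundary, and $B$ is a closed oriented manifold, then
\begin{equation}\label{1.1}
\si(\partial W)=0,\qquad\si(B\times Z)=\si(B)\,\si(Z),
\end{equation}
see \cite[5.2]{GM1}, \cite{Si}, \cite[Section 9.3]{Fr}.

Let $u_q\in H^q(S^q,\Q)$ be the orientation class of the sphere. By a theorem of Serre \cite{Se} (see also \cite[\S20]{MS}), if $K$ is a finite complex with $\dim K<2q-1$, then every class in $H^q(K,\Q)$ has a positive integer multiple of the form $\rho^*u_q$ for some map $\rho:K\to S^q$.

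Let $V$ be an irreducible closed subvariety of a smooth projective variety $Q$, with an algebraic Whitney stratification. Take an even integer $m>2\dim V+1$. The class $L_e(V)\in H_{2e}(V,\Q)$ is defined by the equalities
\begin{equation}\label{1.2}
\bigl\langle\rho^*u_{2e+m},\,L_e(V)\times[S^m]\bigr\rangle=\si\bigl(\rho^{-1}(s)\bigr).
\end{equation}
Here $\rho:V\times S^m\to S^{2e+m}$ is the restriction of any $C^\infty$ map on $Q\times S^m$, and $s$ is a regular value of $\rho$ on $U\times S^m$ for every stratum $U$ of $V$. See \cite[5.3]{GM1}, \cite{Ba1}, \cite[Section 9.4]{Fr}. For smooth $V$ this is the Poincar\'e dual of Hirzebruch's class, see \cite[\S20]{MS}.

\section{Bordism of projective spaces}\label{S2}
Put $P:=\PP^n$. Let $\Om_j(P)$ be the bordism group of maps $f:M\to P$ from closed oriented $C^\infty$ manifolds of dimension $j$, see \cite[Chapter I]{CF}. Both lemmas of this section are standard, and we include their proofs. A product $B\times\La_k$ is always mapped to $P$ by the second projection.

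\begin{lem}\label{L2.1}
For any $[M,f]\in\Om_{2(n-e)}(P)$ with $0\les e\les n$, there are closed oriented manifolds $B_k$ of dimension $2(k-e)$ such that
\begin{equation*}
[M,f]=\textstyle\sum_{k=e}^n\,[B_k\times\La_k]\quad\hbox{and}\quad\si(B_e)=\langle f^*h^{n-e},[M]\rangle.
\end{equation*}
\end{lem}

\begin{proof}
Put $j:=2(n-e)$ and $\La_{n+1}:=\emptyset$. Bordism is a homology theory, and $\La_k$ is obtained from $\La_{k+1}$ by attaching one cell of dimension $2(n-k)$. So there is an exact sequence
\begin{equation*}
\Om_j(\La_{k+1})\to\Om_j(\La_k)\to\Om_{2(k-e)}(pt),
\end{equation*}
whose last arrow takes the fiber over a regular value. This arrow sends $[B\times\La_k]$ to $[B]$. Hence any class in $\Om_j(\La_k)$ comes from $\La_{k+1}$ once a suitable $[B_k\times\La_k]$ is subtracted, where $B_k=\emptyset$ for $k<e$. Doing this for $k=0,\dots,n$ gives the first equality. The second follows by evaluating $h^{n-e}$ on both sides, since $h^{n-e}$ has degree $1$ on $\La_e$ and vanishes on $\La_k$ for $k>e$.
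\end{proof}

Let $g:V\to P$ be a morphism from an irreducible projective variety $V\subset\PP^r$. Embed $V$ in $Q:=P\times\PP^r$ by the graph of $g$, and fix an algebraic Whitney stratification of $V$. Call a $C^\infty$ map $f:M\to P$ {\it transversal to $V$} if it is transversal to $g|_U$ for every stratum $U$. Equivalently, $f\times{\rm id}:M\times\PP^r\to Q$ is transversal to the strata. For $M$ closed and oriented, the fiber product
\begin{equation*}
M\times_PV=(f\times{\rm id})^{-1}(V)\subset M\times\PP^r
\end{equation*}
is then a compact Whitney stratified set whose strata have the same codimensions and normal slices as the corresponding strata of $V$, see \cite[Part I, Chapter 1]{GM2}. It is triangulable by \cite{Go}. It is oriented by the orientation of $M\times\PP^r$ and the complex normal bundle of the open stratum of $V$ in $Q$. So it is a pseudomanifold.

\begin{lem}\label{L2.2}
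There is a homomorphism $\si_V:\Om_j(P)\to\Z$ such that $\si_V[M,f]=\si(M\times_PV)$ whenever $f$ is transversal to $V$.
\end{lem}

\begin{proof}
By Thom's transversality theorem, every class has a transversal representative. Let $W\to P$ be a bordism between two such representatives. We may take it to be constant in the collar direction near $\partial W$, and then make it transversal to $V$ by a perturbation away from $\partial W$. Now $W\times_PV$ is a pseudomanifold with collared boundary $\partial W\times_PV$. So the two signatures agree by \eqref{1.1}. Additivity is clear.
\end{proof}

\section{Hodge signatures}\label{S3}
The number $\chi_1$ is additive on distinguished triangles, since $\Gr_F^p$ is exact on mixed Hodge structures. In particular $Z\mapsto\chi_1(H_c^\bullet(Z))$ defines a homomorphism $K_0({\rm Var})\to\Z$, by the long exact sequence of a closed subvariety and its complement. Put $\IH^\bullet(Z):=H^\bullet(Z,I_Z)$. We use the Hodge index theorem in the following form.

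\begin{thm}[{\cite[Theorem 5.3.1]{Sa1}, \cite[3.6]{MSS}}]\label{T3.1}
If $Z$ is a projective variety of pure dimension $d$, then $\si(Z)=\chi_1(\IH^\bullet(Z))$.
\end{thm}

This follows from the hard Lefschetz theorem and the Hodge--Riemann relations for $\IH^\bullet(Z)$ as in the smooth case \cite[Theorem 15.8.2]{Hi}. Namely, a non-zero primitive class $v$ of type $(p,q)$ generates a string $v,hv,\dots,h^{d-p-q}v$. The string contributes $(-1)^q$ to $\chi_1$ if it passes through the middle degree, and $0$ otherwise. For $d$ even, $(-1)^q$ is the sign of the Hermitian intersection form on its middle term. For $d$ odd, the contributions of the types $(p,q)$ and $(q,p)$ cancel.

\begin{lem}\label{L3.2}
If $Z$ is a projective variety with $\Si_Z$ finite or empty, then
\begin{equation*}
\chi_1(\IH^\bullet(Z))-\chi_1(H^\bullet(Z))=\textstyle\sum_{x\in\Si_Z}\sit_x(Z).
\end{equation*}
\end{lem}

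\begin{proof}
Let $K$ be the cone of the canonical morphism $\Q_Z\to I_Z$ of complexes of mixed Hodge modules \cite[4.5]{Sa2}. The left-hand side is $\chi_1(H^\bullet(Z,K))$. On a $\Q$-homology manifold the shifted intersection complex is the constant sheaf \cite[p.~34]{BM}. So $K$ is supported on the finite set $\Si_Z$, and $H^\bullet(Z,K)=\bigoplus_{x\in\Si_Z}H^\bullet(K_x)$. Finally $\chi_1(K_x)=\chi_1(I_{Z,x})-1=\sit_x(Z)$.
\end{proof}

\section{Proof of Proposition~\ref{P1}}\label{S4}
Embed and stratify each $V$ as in Section~\ref{S2}. By Bertini's theorem, the general linear subspaces $\La_k$ are transversal to each $V$. Take an even integer $m$ larger than $2n+1$ and all the $2\dim V+1$. By Serre's theorem and smooth approximation, there are an integer $c>0$ and a $C^\infty$ map
\begin{equation*}
\rho:P\times S^m\to S^{2e+m}\quad\hbox{with}\quad\rho^*u_{2e+m}=c\,h^e\times u_m.
\end{equation*}
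By Sard's theorem, choose $s$ which is a regular value of $\rho$ and of $\rho\circ(g|_U\times{\rm id})$ for every stratum $U$ of every $V$. Put $M:=\rho^{-1}(s)$, and let $f:M\to P$ be the projection. Then $M$ is a closed oriented manifold of dimension $2(n-e)$, Poincar\'e dual to $\rho^*u_{2e+m}$. Hence $\langle f^*h^{n-e},[M]\rangle=c$, and Lemma~\ref{L2.1} gives
\begin{equation}\label{4.1}
[M,f]=\textstyle\sum_{k=e}^n\,[B_k\times\La_k]\quad\hbox{with}\quad\si(B_e)=c.
\end{equation}

By the choice of $s$, each map $g|_U\times{\rm id}:U\times S^m\to P\times S^m$ is transversal to $M$. Projecting tangent spaces to $P$, we see that $f$ is transversal to $V$. Moreover $M\times_PV$ is the fiber of $\rho\circ(g\times{\rm id})$ over $s$, orientations included. Indeed, both are the transversal intersection in $Q\times S^m$ of $M\times\PP^r$ and $V\times S^m$, and all dimensions are even. So \eqref{1.2}, applied to $\rho\circ(g\times{\rm id})$, says that $c\deg L_e(V)=\si(M\times_PV)$. By Lemma~\ref{L2.2}, \eqref{4.1} and \eqref{1.1} we get
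\begin{equation*}
c\deg L_e(V)=\si_V[M,f]=\sum_{k=e}^n\si(B_k\times V^{(k)})=\sum_{k=e}^n\si(B_k)\,\si(V^{(k)}).
\end{equation*}
Dividing by $c=\si(B_e)$, we obtain \eqref{5} with $b_k:=\si(B_k)/c$.\qed

\section{Proof of Theorem~\ref{T1}}\label{S5}
Fix an expression \eqref{1}, and put
\begin{equation*}
s_k:=\textstyle\sum_i\si(X_i^{(k)})-\sum_am_a\,\si(Y_a^{(k)}).
\end{equation*}
By \eqref{2} and Proposition~\ref{P1} for the $X_i$ and the $Y_a$ together, we have
\begin{equation}\label{5.1}
\deg L_e(X)-\deg L^c_e(X)=s_e+\textstyle\sum_{k>e}b_k\,s_k.
\end{equation}

Since $\La_k$ is general, the $Y_a^{(k)}$ are smooth, the $X_i^{(k)}$ and $Y_a^{(k)}$ are pure-dimensional, and the irreducible components of $X^{(k)}$ are those of the $X_i^{(k)}$, each occurring once. So $\IH^\bullet(X^{(k)})=\bigoplus_i\IH^\bullet(X_i^{(k)})$. Restricting \eqref{1} over $\La_k$ gives $[X^{(k)}]=\sum_am_a[Y_a^{(k)}]$ in $K_0({\rm Var})$. Theorem~\ref{T3.1} for the $X_i^{(k)}$ and the $Y_a^{(k)}$ therefore yields
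\begin{equation}\label{5.2}
s_k=\chi_1(\IH^\bullet(X^{(k)}))-\chi_1(H^\bullet(X^{(k)})).
\end{equation}

The general subspace $\La_k$ is also transversal to a Whitney stratification of $X$. By Thom's isotopy lemma, $X$ is then locally homeomorphic to $X^{(k)}\times\C^k$ at each point of $X^{(k)}$, see \cite[Part I, 1.11]{GM2}. A product with $\C^k$ only shifts local homology, so
\begin{equation}\label{5.3}
\Si_{X^{(k)}}=\Si_X\cap\La_k.
\end{equation}
This set is finite for $k=\dX$ and empty for $k>\dX$. By \eqref{5.2} and Lemma~\ref{L3.2}, with $X'=X^{(\dX)}$, we get
\begin{equation*}
s_{\dX}=\textstyle\sum_{x\in\Si_{X'}}\sit_x(X'),\qquad s_k=0\quad(k>\dX).
\end{equation*}
So \eqref{4} is the case $e=\dX$ of \eqref{5.1}.\qed

\begin{rem}\label{R5.1}
The formulas \eqref{5.1} and \eqref{5.2} compute the difference in $H_{2e}(\PP^n,\Q)$ for every $e$, and show that it vanishes for $e>\dX$. One can take for $b_k$ the coefficient of $t^k$ in $({\rm artanh}\,t)^e$. To see this, include a linear subspace of each dimension among the $V$ in Proposition~\ref{P1}. Their total $L$-classes form a basis of $H_\bullet(\PP^n,\Q)$, and they satisfy $\si(V^{(k)})=\langle(\tanh h)^k,L_*(V)\rangle$ by \cite[\S9]{Hi}. So \eqref{5} forces $h^e=(\tanh h)^e+\sum_{k>e}b_k(\tanh h)^k$ in $\Q[h]/(h^{n+1})$.
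\end{rem}

\section{Proofs of Corollaries~\ref{C1} and \ref{C2}}\label{S6}
If $\dX\ges1$, then $\delta_{X^{(1)}}=\dX-1$ by \eqref{5.3}. So Theorem~\ref{T1} applies to $X$ and to $X^{(1)}$ with the same section $X'$. This gives Corollary~\ref{C1}.

For Corollary~\ref{C2}, we take the hyperplanes general for every union of irreducible components of $X$. Let $C$ be a connected component of $X'$ with non-zero sum; in particular $C$ is not a point. Let $A$ be the union of the $X_i$ meeting $C$, and $B$ the union of the others. A component $X_i$ of dimension at most $\dX$ contributes only isolated points to $X'$. So each $X_i\subset A$ has dimension greater than $\dX$, and $X_i^{(\dX)}$ is connected by Bertini's theorem. It follows that $A^{(\dX)}=C$. Hence $A\cap B$ misses $\La_{\dX}$, and $\dim A\cap B<\dX$.

The Mayer--Vietoris sequence now gives
\begin{equation*}
H_{2\dX}(X,\Q)=H_{2\dX}(A,\Q)\oplus H_{2\dX}(B,\Q).
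\end{equation*}
Since $[X]=[A]+[B]-[A\cap B]$ in $K_0({\rm Var}/X)$, the first component of $L_{\dX}(X)-L^c_{\dX}(X)$ is $L_{\dX}(A)-L^c_{\dX}(A)$. The set $\Si_C$ is finite and non-empty, so $\delta_A=\dX$ by \eqref{5.3} for $A$. By Theorem~\ref{T1} for $A$, this component has degree $\sum_{x\in\Si_C}\sit_x(X')\ne0$.\qed

\end{document}
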